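\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
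\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title{The Range of the Mapping Space Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping space signature sends a Lipschitz map $[0,1]^d\to\R^n$ to a series of iterated integrals of its Jacobian minors. We solve the range problem for this signature for every $d\ge 2$. A series is a limit of signatures of maps of area at most $L$ if and only if it satisfies the relabelling and shuffle identities and its $m$-th level has $\ell^1$ norm at most $L^m$. Every such series is the signature of a vector measure on the cube. The measure of least mass is unique up to reparametrization, and its mass is the growth rate of the series. The criterion extends, with the sharp constant, to every $L^p$ norm of the Jacobian. At finite level the identities are the only constraints, and our proof of this gives the Chen--Chow theorem for membranes conjectured by Am\'endola, Riffo and Schmitz. We also recover the area of an immersion from its signature, and prove existence and uniqueness theorems for the moment problem of random maps. Signatures do not form a group when $d\ge2$, and we construct the measure as a point in the Gelfand spectrum of a commutative algebra of operators.
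\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a space $\mathcal X$ has been represented in a vector space by a map $\Phi$. In order to bring the result of a linear computation back to $\mathcal X$, one needs to understand the image of $\Phi$. Which vectors lie in it? What is the simplest preimage of such a vector, and how large is that preimage? Which vectors are averages of $\Phi$, and do they determine the measure that was averaged?

We study these questions for the mapping space signature of Giusti, Lee, Nanda and Oberhauser~\cite{GLNO}. Its domain is the space of Lipschitz maps from the cube $Q\coloneqq[0,1]^d$ to a Euclidean space $V$ of dimension $n\ge d$. We first recall the answers for $d=0$ and $d=1$.

\subsection{Moments \texorpdfstring{$(d=0)$}{(d=0)}}
Up to factorials, the signature of a point $v\in V$ is the sequence $g_m=v^{\otimes m}$. Such sequences are characterized by the identities $g_0=1$ and $g_{k+l}=g_k\otimes g_l$, and the size of $v$ is the growth rate of $g$. The questions about averages form the classical moment problem. Positivity and exponential growth characterize the moments of compactly supported measures, and a measure with an exponential moment is determined by its moments~\cite{Schm}.

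\subsection{Paths \texorpdfstring{$(d=1)$}{(d=1)}}
For the signature $S=(S_m)_{m\ge0}$ of a path of bounded variation, the image is described by four theorems.
\begin{enumerate}
\item[\bf (IM1)] A series is the signature of a path of length at most $L$ if and only if it satisfies the shuffle identities and $m!\|S_m\|\le L^m$ for all $m$. This is a recent theorem of Schell~\cite{Schell}.
\item[\bf (IM2)] Every truncated series which satisfies the shuffle identities is the truncated signature of a path. This is the Chen--Chow theorem~\cite[Chapter 7]{FV}.
\item[\bf (IM3)] Each signature has an essentially unique shortest representative~\cite{HL}, whose length is $\lim_m(m!\|S_m\|)^{1/m}$. This formula was conjectured in~\cite{CLN} and proved by Medwed~\cite{Med}; see also~\cite{Schell}.
\item[\bf (IM4)] An expected signature with infinite radius of convergence determines the law of the signature~\cite{ChL}.
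\end{enumerate}

\subsection{Maps \texorpdfstring{$(d\ge2)$}{(d>1)}}
For a Lipschitz map $\bx:Q\to V$, let $J[\bx]\coloneqq\partial_1\bx\wedge\dots\wedge\partial_d\bx\in\Lambda^dV$ be its vector of Jacobian minors. The mapping space signature of $\bx$ consists of the tensors
\[
\Phi_m^\pi(\bx)\coloneqq\int_{D_\pi}J[\bx](\bt_1)\otimes\dots\otimes J[\bx](\bt_m)\,d\bt,\qquad m\ge0,\quad \pi\in\Sigma_m^d,
\]
where $D_\pi\subset Q^m$ is the set of $m$-tuples whose $j$-th coordinates are ordered by the permutation $\pi_j$ for each $j$. It is shown in~\cite{GLNO} that these tensors are invariant under relabelling of the points and satisfy a shuffle identity. We call any series $g=(g_m^\pi)$ with these two properties a \emph{character}. For $1\le p\le\infty$, we measure its levels by
\begin{equation}\label{eq:levelnorm}
\|g_m\|_p\coloneqq(m!)^{d(1-1/p)}\Big(\sum_{\pi\in\Sigma_m^d}\|g_m^\pi\|^p\Big)^{1/p},
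\end{equation}
with a maximum when $p=\infty$. In this introduction $\Lambda^dV$ carries the mass norm and its tensor powers carry the projective norms; see Section~\ref{ssec:norms}. The quantities $\|J[\bx]\|_1=\Area(\bx)$ and $\|J[\bx]\|_\infty$ are the Jacobian variation and the Jacobian Lipschitz constant of~\cite{GLNO}.

Two features separate $d\ge2$ from the case of paths. First, signatures no longer form a group (Example~\ref{ex:nogroup}). Second, a limit of signatures of maps with bounded area need not be the signature of a map (Example~\ref{ex:diagonal}). One has to replace $J[\bx]\,d\bs$ by a \emph{field}, by which we mean a possibly singular vector measure on $Q$ whose variation gives no mass to any slice $\{s_j=c\}$.

\subsection{Outline}
Section~\ref{sec:fields} introduces fields and characters. Sections~\ref{sec:existence} to~\ref{sec:maps} prove our main theorem, which is the counterpart of {\bf (IM1)}.

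\begin{mainthm}\label{thm:A}
Let $n\ge d\ge2$, $1\le p\le\infty$ and $L\ge0$. The following are equivalent for a real series $g$.
\begin{enumerate}
\item[(i)] The series $g$ is a character, and $\|g_m\|_p\le L^m$ for all $m\ge1$.
\item[(ii)] The series $g$ is the signature of a field $\mu$ with $\|\mu\|_p\le L$.
\item[(iii)] For all $N$ and $\varepsilon>0$, there is a Lipschitz map $\bx$ with $\Phi_m(\bx)=g_m$ for $m\le N$ and $\|J[\bx]\|_p\le L+\varepsilon$.
\item[(iv)] The series $g$ is a coordinatewise limit of signatures of Lipschitz maps which satisfy $\|J[\bx]\|_p\le L$.
\end{enumerate}
\end{mainthm}

The central step is to construct a measure from the series alone, which we do in Section~\ref{sec:existence}. At a high level of $g$, the ranks of a point in the $d$ orders can serve as its coordinates in $Q$. This leads to a commutative algebra of operators on which the signature coordinates act as the scalars prescribed by $g$. Any multiplicative functional on this algebra gives a complex field with signature $g$. In Section~\ref{sec:uniqueness}, a large deviation estimate shows that a minimal field is rigid. In particular it equals its complex conjugate, so it is real.

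Section~\ref{sec:maps} passes from fields to maps, and contains the counterpart of {\bf (IM2)}.

\begin{mainthm}\label{thm:B}
Let $n\ge d\ge2$. Every real character truncated at a finite level is the truncated signature of a Lipschitz map $Q\to V$.
\end{mainthm}

The counterpart of {\bf (IM3)} combines Theorems~\ref{thm:fields} and~\ref{thm:area}.

\begin{mainthm}\label{thm:C}
Let $g$ be a real character with $L\coloneqq\sup_{m\ge1}\|g_m\|_1^{1/m}<\infty$. Then $L$ is the least mass of a field with signature $g$, and exactly one field of this mass has signature $g$ and a variation measure with uniform marginals. Moreover, if $\bx$ is a $C^1$ map whose Jacobian does not vanish identically on any slice, for instance an immersion, then
\[
\Area(\bx)=\lim_{m\to\infty}\Big(\sum_{\pi\in\Sigma_m^d}\|\Phi_m^\pi(\bx)\|\Big)^{1/m}.
\]
\end{mainthm}

Section~\ref{sec:moments} addresses {\bf (IM4)}. Outside compact sets, the characteristic property in~\cite{GLNO} is obtained by normalizing the signature as in~\cite{ChO}. We show that an exponential moment makes this unnecessary.

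\begin{mainthm}\label{thm:D}
If the area of a random Lipschitz map has an exponential moment, then its expected signature determines the law of its signature. A real series is an average of signatures of fields with $\|\mu\|_p\le L$ if and only if it has constant term $1$, is invariant under relabelling, is nonnegative on shuffle squares, and satisfies the bounds in Theorem~\ref{thm:A}(i).
\end{mainthm}

\subsection{Related Work}
The closest earlier results come from three areas.
\begin{enumerate}
\item \emph{Path signatures.} The papers of Medwed~\cite{Med} and Schell~\cite{Schell} are organized around the running signature of a path, which is a curve in the group of signatures. Our existence and uniqueness proofs use no such curve and treat all $d\ge1$ at once. We do borrow several ideas from the path case. Reading off a path by inserting a letter into a high level of its signature is due to Chang and Lyons~\cite{CL}. Supermultiplicativity of the levels is due to Chang, Lyons and Ni~\cite{CLN}, and the use of roots of unity to prove that high levels do not vanish is due to Boedihardjo and Geng~\cite{BG}. In Section~\ref{sec:area} we localize with continuous functions of the increments over a moving partition, as Medwed does for paths.

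\item \emph{Signatures of images and membranes.} For $d=2$, replacing $J[\bx]$ by the mixed derivative $\partial_1\partial_2\bx$ gives a signature studied in~\cite{DEHT,ARS}, with a discrete version in~\cite{DS}. Every field is the mixed derivative of its distribution function, so Theorem~\ref{thm:fields} gives the exact range of that signature on continuous functions of bounded Vitali variation. Am\'endola, Riffo and Schmitz~\cite{ARS} proved an algebraic Chen--Chow theorem for it at level two and conjectured one at all levels; see Corollary~\ref{cor:grid}. Kapranov's surface signature~\cite{Kap,BL} is a different invariant, which we do not consider.

\item \emph{Permutation limits.} When $d=2$, a nonnegative scalar field of mass one with uniform marginals is a permuton, and its signature lists its pattern densities. For nonnegative scalar characters, existence and uniqueness of the field are known~\cite{Raz,HKMRS}. Those proofs sample from the pattern densities, which is not possible once there is cancellation. The dimension of the set of truncated pattern densities was found in~\cite{GKMP}.
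\end{enumerate}
The equality of a minimal norm with the growth rate of a sequence of invariants also has an analogue for finite-dimensional representations of reductive groups~\cite{FW}.

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$, and $p'$ is the exponent conjugate to $p$. Measures converge weakly if their integrals against continuous functions converge. Series converge coordinatewise.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$Q$ & the cube $[0,1]^d$\\
$E$, $E_\C$ & a finite-dimensional real vector space and its complexification\\
$D_\pi$ & the configurations in $Q^m$ of order type $\pi\in\Sigma_m^d$\\
$|\mu|$ & the variation measure of $\mu$\\
$g(\ell)$ & the value of a series $g$ on a test $\ell$\\
$\rho_p(g)$ & the growth rate $\sup_{m\ge1}\|g_m\|_p^{1/m}$\\
$g\star h$ & the diagonal product of two series\\
$\mu_g$ & the reduced field of $g$\\
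\hline
\end{tabular}
\end{center}

\section{Fields, Characters and Growth Rates}\label{sec:fields}

This section extends the signature to vector measures and records the conditions which every signature satisfies. Except in Section~\ref{sec:maps}, we allow any $d\ge1$ and any finite-dimensional real vector space $E$ in place of $\Lambda^dV$.

\subsection{Tensor Norms}\label{ssec:norms}
We fix norms on the complex spaces $E_\C^{\otimes m}$ which are invariant under conjugation and under permutations of the factors, and which satisfy
\[
\|a\otimes b\|=\|a\|\|b\|\qquad\text{and}\qquad\|\alpha\otimes\beta\|=\|\alpha\|\|\beta\|
\]
for all tensors $a,b$ and all linear functionals $\alpha,\beta$ on tensor powers. The second identity implies that $\|(\alpha\otimes\id)a\|\le\|\alpha\|\|a\|$.

The Hermitian norms induced by an inner product on $E$ have these properties. Given any norm on $E$, so do the norms
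\[
\|a\|\coloneqq\inf\Big\{\sum_i|c_i|\,:\,a=\sum_ic_i\,e_{i,1}\otimes\dots\otimes e_{i,m},\ c_i\in\C,\ e_{i,k}\in E,\ \|e_{i,k}\|\le1\Big\},
\]
which restrict to the projective norms on real tensors.

The \emph{mass norm} on $\Lambda^dV$ is the norm whose unit ball is the convex hull of the simple vectors $v_1\wedge\dots\wedge v_d$ of Euclidean length one. It agrees with the Euclidean norm on simple vectors. Since $J[\bx](\bs)$ is simple, both norms give the same value of $\|J[\bx]\|_p$.

\subsection{Fields and Their Signatures}
A configuration $\bt=(\bt_1,\dots,\bt_m)\in Q^m$ has a \emph{tie} if $t_{i,j}=t_{i',j}$ for some $j$ and some labels $i\ne i'$. Otherwise, its \emph{order type} is the element $\pi\in\Sigma_m^d$ such that $t_{\pi_j(1),j}<\dots<t_{\pi_j(m),j}$ for all $j$. The set $D_\pi$ of configurations of order type $\pi$ has volume $(m!)^{-d}$. We view $\pi_j$ as the word which lists the labels in increasing order, and we call $\pi_j^{-1}(i)$ the \emph{rank} of the label $i$ in $\pi_j$. The \emph{restriction} $\pi|_I$ to a set $I$ of labels is obtained by deleting the other labels from each word and renumbering.

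For a vector measure $\Lambda$ on $Q^m$, let $\|\Lambda\|_1$ be its total variation. For $p>1$, let $\|\Lambda\|_p$ be the $L^p$ norm of its density, or $\infty$ if it has no density.

\begin{definition}
A \emph{field} is a finite $E$-valued Borel measure $\mu$ on $Q$ such that $|\mu|$ vanishes on every slice $\{s_j=c\}$. A \emph{complex field} is defined in the same way with values in $E_\C$. In both cases, the \emph{signature} of $\mu$ is given by
\[
\Phi_m^\pi(\mu)\coloneqq\mu^{\otimes m}(D_\pi).
\]
We call $\mu$ \emph{balanced} if each of the $d$ marginals of $|\mu|$ equals $\|\mu\|_1\Leb$.
\end{definition}

We identify a density with the corresponding measure, so that $\Phi(\bx)=\Phi(J[\bx])$. By Fubini's theorem, configurations with a tie form an $|\mu|^{\otimes m}$-null set.

For $\mu\ne0$, let $H_j$ be the distribution function of the $j$-th marginal of $|\mu|/\|\mu\|_1$. It is continuous, and it is strictly increasing once a null set for that marginal has been removed. The pushforward of $\mu$ under $H_1\times\dots\times H_d$ is therefore a balanced field with the same mass and the same signature. We call it the \emph{balanced form} of $\mu$. The zero field is its own balanced form.

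\subsection{Characters}
A \emph{series} is a family $g=(g_m^\pi)$, indexed by $m\ge0$ and $\pi\in\Sigma_m^d$, with $g_m^\pi\in E_\C^{\otimes m}$. It is \emph{real} if every $g_m^\pi$ lies in $E^{\otimes m}$. A permutation $\sigma\in\Sigma_m$ acts on order types by replacing each label $i$ with $\sigma(i)$, and on tensors by moving factor $i$ to position $\sigma(i)$.

\begin{definition}
A \emph{character} is a series with $g_0=1$ which satisfies the following identities.
\begin{enumerate}
\item[\bf (S1)] \emph{Relabelling:} $g_m^{\sigma\pi}=\sigma g_m^\pi$ for all $\sigma\in\Sigma_m$.
\item[\bf (S2)] \emph{Shuffle:} $g_k^{\pi'}\otimes g_l^{\pi''}=\sum_\pi g_{k+l}^\pi$, where the sum is over all $\pi$ which restrict to $\pi'$ on the first $k$ labels and to $\pi''$ on the last $l$ labels.
\end{enumerate}
A character \emph{truncated at level $N$} is a family $(g_m)_{m\le N}$ which satisfies these conditions up to level $N$.
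\end{definition}

Signatures are characters, because $D_{\pi'}\times D_{\pi''}$ is, up to ties, the disjoint union of the sets $D_\pi$ in {\bf (S2)}.

A \emph{test of level $m$} is a family $\ell=(\ell^\pi)_{\pi\in\Sigma_m^d}$ of linear functionals on $E_\C^{\otimes m}$, and we put $g(\ell)\coloneqq\sum_\pi\ell^\pi(g_m^\pi)$. We also regard $\ell$ as the function on $Q^m$ which equals $\ell^\pi$ on $D_\pi$ and vanishes on ties. Then $\Phi(\mu)(\ell)=\int\ell\,d\mu^{\otimes m}$. Away from ties, the function $(\bt,\bt')\mapsto\ell(\bt)\otimes\ell'(\bt')$ is again a test, called the \emph{shuffle product} $\ell\otimes\ell'$. In this notation, {\bf (S2)} reads
\begin{equation}\label{eq:shuffle}
g(\ell\otimes\ell')=g(\ell)\,g(\ell').
\end{equation}

Following~\cite{DS,ARS}, we define the \emph{diagonal product} of two series by
\[
(g\star h)_m^\pi\coloneqq\sum_Ig^{\pi|_I}\otimes h^{\pi|_{I^c}}.
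\]
Here $I$ runs over the sets of labels which form an initial segment of every word $\pi_j$, and the tensor factors are placed in the positions $I$ and $I^c$. If $\mu$ is supported in $[0,c]^d$ and $\nu$ is supported in $[c,1]^d$, then expanding $(\mu+\nu)^{\otimes m}$ gives $\Phi(\mu+\nu)=\Phi(\mu)\star\Phi(\nu)$.

\subsection{Growth Rates}
The quantity $\|g_m\|_p$ in~\eqref{eq:levelnorm} is the $L^p(Q^m)$ norm of the step function which equals $(m!)^dg_m^\pi$ on $D_\pi$. It is therefore nondecreasing in $p$, and the dual norm on tests is the $L^{p'}$ norm.

\begin{definition}
The \emph{growth rate} of a series $g$ is $\rho_p(g)\coloneqq\sup_{m\ge1}\|g_m\|_p^{1/m}$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $1\le p\le\infty$.
\begin{enumerate}
\item For any $E_\C^{\otimes m}$-valued measure $\Lambda$ on $Q^m$, the family $h_m^\pi=\Lambda(D_\pi)$ satisfies $\|h_m\|_p\le\|\Lambda\|_p$. In particular, $\rho_p(\Phi(\mu))\le\|\mu\|_p$.
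\item Every character satisfies $\|g_{k+l}\|_p\ge\|g_k\|_p\|g_l\|_p$. In particular, we have $\rho_p(g)=\limsup_m\|g_m\|_p^{1/m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Averaging over disjoint sets does not increase $\|\cdot\|_p$. The step function of $h_m$ is obtained by averaging $\Lambda$ over the sets $D_\pi$, which proves (1). By {\bf (S2)}, averaging the step function of $g_{k+l}$ over the sets $D_{\pi'}\times D_{\pi''}$ gives the tensor product of the step functions of $g_k$ and $g_l$. This proves the inequality in (2), and the last claim follows from $\|g_{km}\|_p\ge\|g_m\|_p^k$.
\end{proof}

Let $T_\delta\subset Q^m$ be the set of configurations with $|t_{i,j}-t_{i',j}|<\delta$ for some $j$ and some $i\ne i'$. Multiplying a test by a cutoff function shows that it agrees outside $T_\delta$ with a continuous function of no larger supremum norm.

\begin{lemma}\label{lem:continuity}
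Suppose that fields $\mu_r$ converge weakly to $\mu$, and that
\begin{equation}\label{eq:diffuse}
\lim_{\delta\to0}\ \sup_{r,j,c}\ |\mu_r|\{\bs:|s_j-c|<\delta\}=0.
\end{equation}
Then $\mu$ is a field and $\Phi(\mu_r)\to\Phi(\mu)$.
\end{lemma}
\begin{proof}
The variation of an open set is weakly lower semicontinuous, so $\mu$ obeys the same bounds as the $\mu_r$. The masses are bounded, so $\mu_r^{\otimes m}\to\mu^{\otimes m}$ weakly. By~\eqref{eq:diffuse} and Fubini's theorem, the variation of these measures on $T_\delta$ tends to zero with $\delta$, uniformly in $r$. Thus a test can be replaced by a continuous function at a uniformly small cost.
\end{proof}

Condition~\eqref{eq:diffuse} holds for balanced fields of bounded mass, and for fields which are bounded in $L^p$ for some $p>1$.

\begin{example}\label{ex:nogroup}
Let $n=d\ge2$, so that $\Lambda^dV=\R$, and put $F_g(z)\coloneqq\sum_mg_m^{(\id,\dots,\id)}z^m$. Then $F_{g\star h}=F_gF_h$. If $h$ is the signature of a field $\nu$, then {\bf (S1)} gives $|h_m^{(\id,\dots,\id)}|\le\|\nu\|_1^m/m!$, so $F_h$ is entire. For the signature $g$ of the identity map of $Q$, the function $F_g(z)=\sum_mz^m/(m!)^d$ has order $1/d<1$, and therefore has a zero. Hence no signature is a $\star$-inverse of $g$.
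\end{example}

\begin{example}\label{ex:diagonal}
Let $n=d\ge2$, and let $g$ be the signature of the uniform probability measure on the main diagonal of $Q$. Then $g_m^\pi=1/m!$ if $\pi_1=\dots=\pi_d$, and $g_m^\pi=0$ otherwise. Thus $\|g_m\|_p=(m!)^{(d-1)(1-1/p)}$, so $\rho_1(g)=1$ while $\rho_p(g)=\infty$ for $p>1$. By Theorem~\ref{thm:A}, the series $g$ is a limit of signatures of maps of area at most one, but it is not the signature of a Lipschitz map.
\end{example}

\section{From Characters to Fields}\label{sec:existence}

The aim of this section is to construct a field with a prescribed signature. The construction uses Gelfand theory, so its output is complex even when the character is real.

\begin{proposition}\label{prop:complex}
Let $1\le p\le\infty$, and let $g$ be a character with $\rho_p(g)<\infty$. There is a complex field $\mu$ with $\Phi(\mu)=g$ and $\|\mu\|_p=\rho_p(g)$. If $p=1$, it can be chosen to be balanced.
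\end{proposition}

If $\rho_p(g)=0$, we take $\mu=0$. Otherwise we divide $g_m$ by $\rho_p(g)^m$. Thus we assume for the rest of this section that $\rho_p(g)=1$.

\subsection{Measures on Configurations}
Let $\cM_k$ be the space of finite $E_\C^{\otimes k}$-valued Borel measures on $Q^k$, with $\cM_0=\C$. An element of $\cM_k$ is \emph{symmetric} if it is invariant under simultaneous permutations of the points and the tensor factors. A \emph{kernel of level $l$} is a bounded Borel function $F:Q^l\to(E_\C^{\otimes l})^*$. Its \emph{contraction} with $\Lambda\in\cM_{k+l}$ is the measure $F\ctr\Lambda\in\cM_k$ given by
\[
(F\ctr\Lambda)(A)\coloneqq\int_{A\times Q^l}\big(\id\otimes F(\bt')\big)\,d\Lambda(\bt,\bt').
\]

We need a norm on measures for which neighbourhoods of the ties are negligible. When $p>1$, we set $\cN(\Lambda)\coloneqq\|\Lambda\|_p$ and $\cN^*(F)\coloneqq\|F\|_{L^{p'}}$. When $p=1$ the total variation is too weak, and we proceed as follows. A function $\kappa:[k]\to[d]$ selects one coordinate of each point, and so defines a projection
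\[
\pr_\kappa:Q^k\to[0,1]^k,\qquad\pr_\kappa(\bt)\coloneqq(t_{i,\kappa(i)})_{i\in[k]}.
\]
We set
\begin{align*}
\cN(\Lambda)&\coloneqq\inf\big\{C:(\pr_\kappa)_*|\Lambda|\le C\,\Leb\text{ for every }\kappa\big\},\\
\cN^*(F)&\coloneqq\inf\Big\{\sum_\kappa\int w_\kappa\,:\,w_\kappa\ge0\text{ Borel},\ \|F\|\le\sum_\kappa w_\kappa\circ\pr_\kappa\Big\}.
\end{align*}
For every $p$, we let $\cN$ be the absolute value on $\cM_0$. Note that $\cN^*$ is a seminorm which is dominated by the supremum norm.

\begin{lemma}\label{lem:norms}
The following statements hold for every $p$.
\begin{enumerate}
\item The function $\cN$ is weakly lower semicontinuous and dominates the total variation. For $\mu\in\cM_1$ we have $\cN(\mu^{\otimes k})\le\cN(\mu)^k$.
\item If $\cN(\Lambda)<\infty$, then $\cN(F\ctr\Lambda)\le\cN^*(F)\,\cN(\Lambda)$.
\item Every test of level $l\ge1$ is an $\cN^*$-limit of finite sums of kernels $\varphi_1\otimes\dots\otimes\varphi_l$ with $\varphi_i\in C(Q,E_\C^*)$.
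\end{enumerate}
\end{lemma}
\begin{proof}
For $p>1$, part (1) is standard and part (2) is H\"older's inequality. Let $p=1$. Part (1) holds because $\Lambda\mapsto\int w\,d|\Lambda|$ is weakly lower semicontinuous for continuous $w\ge0$, and because $(\pr_\kappa)_*|\mu|^{\otimes k}$ is a product of marginals of $|\mu|$. For part (2), suppose that $\|F\|\le\sum_{\kappa'}w_{\kappa'}\circ\pr_{\kappa'}$. For each $\kappa$ and each Borel set $A\subset[0,1]^k$, we have
\[
|F\ctr\Lambda|(\pr_\kappa^{-1}A)\le\sum_{\kappa'}\int\one_A(\pr_\kappa\bt)\,w_{\kappa'}(\pr_{\kappa'}\bt')\,d|\Lambda|\le\cN(\Lambda)\,\Leb(A)\sum_{\kappa'}\int w_{\kappa'}.
\]

For part (3), we note that $\cN^*(F)\to0$ as $\delta\to0$, uniformly over kernels which are supported in $T_\delta$ and bounded by a fixed constant. When $p>1$, this holds because $p'<\infty$. When $p=1$, it follows by using the $d$ constant functions $\kappa$. Hence every test is an $\cN^*$-limit of continuous kernels. These are uniform limits of finite sums of products by the Stone--Weierstrass theorem.
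\end{proof}

\subsection{The Gelfand Argument}
If $g$ were the signature of $\mu$, then contracting $\mu^{\otimes(k+l)}$ with a test $\ell$ of level $l$ would give $g(\ell)\mu^{\otimes k}$. The next lemma provides a sequence of measures with the same property, though they need not be product measures.

\begin{lemma}\label{lem:eigen}
There are symmetric measures $\Lambda_k\in\cM_k$, with $\Lambda_0=1$ and $\cN(\Lambda_k)\le1$, such that
\begin{equation}\label{eq:eigen}
\ell\ctr\Lambda_{k+l}=g(\ell)\,\Lambda_k
\end{equation}
for all $k,l\ge0$ and all tests $\ell$ of level $l$.
\end{lemma}

We deduce the proposition first, and prove the lemma in the next subsection.

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Let $X$ be the space of sequences $\Lambda=(\Lambda_k)_{k\ge0}$ of symmetric measures for which the norm $\sup_k\cN(\Lambda_k)$ is finite. A kernel $F$ of level $l$ defines an operator $a(F)$ on $X$ by
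\[
(a(F)\Lambda)_k\coloneqq F\ctr\Lambda_{k+l},
\]
and $\|a(F)\|\le\cN^*(F)$ by Lemma~\ref{lem:norms}(2). We have $a(F)a(F')=a(F\otimes F')$. Since the measures are symmetric, all of these operators commute.

Let $Y\subset X$ be the subspace on which $a(\ell)\Lambda=g(\ell)\Lambda$ for every test $\ell$. It is nonzero by Lemma~\ref{lem:eigen}, and it is invariant under every $a(F)$ by commutativity. From now on we restrict the operators to $Y$. They generate a commutative complex normed algebra with a nonzero unit. By Gelfand's theorem, its completion has a multiplicative linear functional $\omega$ with $\omega(\id)=1$ and $|\omega(b)|\le\|b\|$. In particular,
\begin{equation}\label{eq:omega}
|\omega(a(F))|\le\cN^*(F)\qquad\text{and}\qquad\omega(a(\ell))=g(\ell).
\end{equation}

The Riesz representation theorem gives $\mu\in\cM_1$ with $\int\varphi\,d\mu=\omega(a(\varphi))$ for all $\varphi\in C(Q,E_\C^*)$. We claim that $\cN(\mu)\le1$. For $p>1$ this follows from~\eqref{eq:omega} by duality. For $p=1$, let $w\ge0$ be continuous on $[0,1]$. Taking the supremum over all $\varphi$ with $\|\varphi(\bs)\|\le w(s_j)$ gives $\int w(s_j)\,d|\mu|\le\int w$, as required. In both cases $\mu$ is a complex field with $\|\mu\|_p\le1$.

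Because $\omega$ is multiplicative, the identity
\[
\omega(a(F))=\int F\,d\mu^{\otimes l}
\]
holds for $F=\varphi_1\otimes\dots\otimes\varphi_l$ with continuous $\varphi_i$. Both sides are linear in $F$ and bounded by $\cN^*(F)$. By Lemma~\ref{lem:norms}(3), the identity therefore holds for all tests, and~\eqref{eq:omega} gives $\Phi(\mu)=g$.

Lemma~\ref{lem:basic}(1) now shows that $\|\mu\|_p\ge\rho_p(g)=1$, so equality holds. If $p=1$, then each marginal of $|\mu|$ has mass one and is dominated by Lebesgue measure, so $\mu$ is balanced.
\end{proof}

\subsection{Insertion}
To prove Lemma~\ref{lem:eigen}, we insert $k$ points into a large configuration and record their ranks.

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
Put $c_m\coloneqq\|g_m\|_p\le1$. By Lemma~\ref{lem:basic}(2), infinitely many $c_m$ are positive. For each integer $r\ge1$, choose $m=m(r)$ which maximizes $c_m(1+1/r)^{-m}$ among all $m\ge r$. Then $c_m>0$, and
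\begin{equation}\label{eq:ratio}
c_{m+k}\le(1+1/r)^kc_m\qquad\text{for all }k\ge0.
\end{equation}
By duality, there is a test $\chi$ of level $m$ with $g(\chi)=1$ and $\|\chi\|_{L^{p'}}=1/c_m$.

Fix $k\ge0$ and let $M=m+k$. For $\pi\in\Sigma_M^d$, let $\pi^-$ be its restriction to the first $m$ labels. Let $R_{i,j}$ be the rank of the label $m+i$ in $\pi_j$, and consider the box
\[
B(\pi)\coloneqq\Big\{\bt\in Q^k:\frac{R_{i,j}-1}{M}<t_{i,j}<\frac{R_{i,j}}{M}\text{ for all }i,j\Big\}.
\]
Writing $U_\pi$ for the uniform probability measure on $B(\pi)$, we define
\[
\Lambda_k^r\coloneqq\sum_{\pi\in\Sigma_M^d}(\chi^{\pi^-}\otimes\id)(g_M^\pi)\,U_\pi\in\cM_k.
\]
This measure is symmetric by {\bf (S1)}, and $\Lambda_0^r=g(\chi)=1$.

\medskip\noindent\emph{Step 1: the norm bound.} Let $\gamma\coloneqq M^km!/M!$. Then $\gamma\ge1$, and $\gamma\to1$ as $r\to\infty$ with $k$ fixed. We claim that
\begin{equation}\label{eq:insertionbound}
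\cN(\Lambda_k^r)\le\gamma^d\,c_M/c_m.
\end{equation}

Suppose that $p>1$, and put $G^\pi=(M!)^dg_M^\pi$. For each box $B$ which occurs and each $\sigma\in\Sigma_m^d$, there is exactly one $\pi=\pi(\sigma,B)$ with $\pi^-=\sigma$ and $B(\pi)=B$. The density of $\Lambda_k^r$ on $B$ is therefore $\gamma^d$ times the average over $\sigma$ of $(\chi^\sigma\otimes\id)G^{\pi(\sigma,B)}$. By H\"older's inequality, its norm is at most $\gamma^d/c_m$ times the $L^p$ average over $\sigma$ of $\|G^{\pi(\sigma,B)}\|$. Distinct boxes are disjoint and have equal volume, and their total volume is at most one. Taking the $L^p$ norm over the boxes gives~\eqref{eq:insertionbound}.

Suppose that $p=1$, so that $|\Lambda_k^r|\le c_m^{-1}\sum_\pi\|g_M^\pi\|U_\pi$. Fix $\kappa$, and fix a cell $C$ of the grid of mesh $1/M$ in $[0,1]^k$. The condition $\pr_\kappa B(\pi)=C$ prescribes the rank of the label $m+i$ in $\pi_{\kappa(i)}$ for each $i\in[k]$. Every relabelling orbit in $\Sigma_M^d$ has $M!$ elements. At most $m!$ of them satisfy the condition, since it determines which points carry the last $k$ labels. As $\|g_M^\pi\|$ is constant on orbits, the order types which satisfy the condition contribute at most $(m!/M!)\,c_M$ to $\sum_\pi\|g_M^\pi\|$. For each of them $(\pr_\kappa)_*U_\pi$ is uniform on $C$, which has volume $M^{-k}$. Hence $(\pr_\kappa)_*|\Lambda_k^r|\le\gamma\,(c_M/c_m)\Leb$, and~\eqref{eq:insertionbound} follows.

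\medskip\noindent\emph{Step 2: the approximate identity.} Let $F$ be a continuous kernel of level $k$, and let $\ell$ be a test of level $l$. We claim that
\begin{equation}\label{eq:approx}
\int F\otimes\ell\,d\Lambda_{k+l}^r-g(\ell)\int F\,d\Lambda_k^r\longrightarrow0\qquad(r\to\infty).
\end{equation}
For $\pi'\in\Sigma_{m+k}^d$, let $F^{\pi'}$ be the average of $F$ over $B(\pi')$, and define a test $\psi$ by $\psi^{\pi'}=\chi^{(\pi')^-}\otimes F^{\pi'}$. Then $g(\psi)=\int F\,d\Lambda_k^r$.

Now let $\pi\in\Sigma_{m+k+l}^d$, with restrictions $\pi'$ to the first $m+k$ labels and $\pi''$ to the last $l$ labels, and let $(\bt,\bt')\in B(\pi)\subset Q^k\times Q^l$. The configuration $\bt'$ has order type $\pi''$, so $\ell(\bt')=\ell^{\pi''}$. Deleting $l$ labels lowers each rank by at most $l$, so $\bt$ is within $(l+1)/m$ of every point of $B(\pi')$ in each coordinate. Thus $\|F(\bt)-F^{\pi'}\|\le\varepsilon_r$, where $\varepsilon_r\to0$ by uniform continuity. Replacing $F(\bt)$ by $F^{\pi'}$ in the term indexed by $\pi$ changes the first integral in~\eqref{eq:approx} by at most
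\[
\varepsilon_r\|\ell\|_\infty\sum_\pi\|\chi^{\pi^-}\|\,\|g_{m+k+l}^\pi\|\le\varepsilon_r\|\ell\|_\infty\,\frac{c_{m+k+l}}{c_m}.
\]
This tends to zero by~\eqref{eq:ratio}. After the replacement the integral equals $g(\psi\otimes\ell)$, which is $g(\psi)g(\ell)$ by~\eqref{eq:shuffle}. This proves~\eqref{eq:approx}.

\medskip\noindent\emph{Step 3: the limit.} By~\eqref{eq:ratio} and~\eqref{eq:insertionbound}, we have $\limsup_r\cN(\Lambda_k^r)\le1$ for each $k$. Along a diagonal subsequence, every $\Lambda_k^r$ converges weakly to a symmetric measure $\Lambda_k$ with $\cN(\Lambda_k)\le1$. By parts (2) and (3) of Lemma~\ref{lem:norms}, the test $\ell$ in the first integral of~\eqref{eq:approx} can be replaced by a continuous kernel with an error which is small uniformly in $r$, and also for the limit measure. Hence that integral converges to $\int F\otimes\ell\,d\Lambda_{k+l}$. As $F$ is an arbitrary continuous kernel, we obtain~\eqref{eq:eigen}.
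\end{proof}

\section{Uniqueness and Reality}\label{sec:uniqueness}

We now show that a field which attains the growth rate of its signature is determined by that signature and by its marginals. Since the statement will be applied to a complex field and its conjugate, the proof uses only holomorphic polynomials.

\subsection{Rigidity of Minimal Fields}
Let $p<\infty$, and let $\mu$ be a complex field with $\|\mu\|_p=1$. We define a probability measure $P_\mu$ on $Q$ by $P_\mu\coloneqq|\mu|$ if $p=1$, and by $P_\mu\coloneqq\|f\|^p\,d\bs$ if $p>1$ and $\mu$ has density $f$.

\begin{lemma}\label{lem:rigid}
Let $1\le p<\infty$. Suppose that $\mu$ and $\nu$ are complex fields with the same signature $g$, and that $\|\mu\|_p=\|\nu\|_p=\rho_p(g)=1$. If $P_\mu$ and $P_\nu$ have the same marginals, then $\mu=\nu$.
\end{lemma}
\begin{proof}
Let $H_j$ be the distribution function of the common $j$-th marginal. It is continuous, so $H_j(s_j)$ is uniformly distributed under both $P_\mu$ and $P_\nu$. Every box $\prod_j[0,b_j]$ is either null for both measures, or agrees up to such a null set with a set
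\[
R=\{\bs:H_j(s_j)\le u_j\text{ for all }j\},\qquad u\in(0,1]^d.
\]
So if $\mu\ne\nu$, there are such a set $R$ and a functional $\alpha\in E_\C^*$ for which the numbers $a\coloneqq\alpha(\mu(R))$ and $b\coloneqq\alpha(\nu(R))$ satisfy $a-b=1$. Put $K\coloneqq2\|\alpha\|\ge1$.

For a configuration $\bt\in Q^m$ without ties, let $\tau_j(\bt)$ be the $\lceil u_jm\rceil$-th smallest of its $j$-th coordinates. Define
\[
R(\bt)\coloneqq\prod_j[0,\tau_j(\bt)],\qquad Y_\mu(\bt)\coloneqq\alpha\big(\mu(R(\bt))\big),\qquad Y_\nu(\bt)\coloneqq\alpha\big(\nu(R(\bt))\big).
\]
Whether a further point lies in $R(\bt)$ depends only on its joint order type with $\bt$. Writing $Y_\mu^k$ as an integral over $k$ further points, we see that $\int_{D_\pi}Y_\mu^k\,d\mu^{\otimes m}$ is determined by $g_{m+k}$. Therefore
\begin{equation}\label{eq:transfer}
\int_{D_\pi}q(Y_\mu)\,d\mu^{\otimes m}=\int_{D_\pi}q(Y_\nu)\,d\nu^{\otimes m}\qquad\text{for all }q\in\C[z].
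\end{equation}

Choose $\delta>0$ with $\|\alpha\|(d\delta)^{1/p}\le1/(8K)$, and let $G\subset Q^m$ be the set on which $|H_j(\tau_j(\bt))-u_j|\le\delta$ for all $j$. By Hoeffding's inequality, the complement of $G$ has probability at most $2de^{-2\delta^2m}$ under both $P_\mu^{\otimes m}$ and $P_\nu^{\otimes m}$. For $\bt\in G$, the symmetric difference of $R$ and $R(\bt)$ has probability at most $d\delta$. By H\"older's inequality, its variation under $\mu$ or $\nu$ is at most $(d\delta)^{1/p}$. Hence
\[
|Y_\mu-a|\le\frac1{8K}\quad\text{and}\quad|Y_\nu-b|\le\frac1{8K}\qquad\text{on }G.
\]
Moreover, each of $Y_\mu$ and $Y_\nu$ is everywhere within $K$ of both $a$ and $b$.

Expand the identity $1=((z-b)-(z-a))^{2k}$ by the binomial theorem. Let $q_1(z)$ be the sum of the terms in which $z-a$ has exponent at least $k$, and let $q_2(z)$ be the sum of the remaining terms, in which $z-b$ has exponent greater than $k$. Both $|q_1(Y_\mu)|$ and $|q_2(Y_\nu)|$ are at most $4^k(8K)^{-k}K^k=2^{-k}$ on $G$, and at most $(2K)^{2k}$ everywhere. Since $q_1+q_2=1$, equation~\eqref{eq:transfer} gives
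\[
g_m^\pi=\int_{D_\pi}q_1(Y_\mu)\,d\mu^{\otimes m}+\int_{D_\pi}q_2(Y_\nu)\,d\nu^{\otimes m}.
\]
By Lemma~\ref{lem:basic}(1), it follows that
\begin{align*}
\|g_m\|_p&\le\|q_1(Y_\mu)\|_{L^p(P_\mu^{\otimes m})}+\|q_2(Y_\nu)\|_{L^p(P_\nu^{\otimes m})}\\
&\le2\Big(2^{-k}+(2K)^{2k}\big(2de^{-2\delta^2m}\big)^{1/p}\Big).
\end{align*}
Taking $k=\lfloor\varepsilon m\rfloor$ for a sufficiently small fixed $\varepsilon>0$, we find that $\|g_m\|_p$ decays exponentially. By Lemma~\ref{lem:basic}(2), this contradicts $\rho_p(g)=1$.
\end{proof}

\subsection{The Reduced Field}

\begin{theorem}\label{thm:fields}
Let $1\le p\le\infty$, and let $g$ be a real character with $\rho_p(g)<\infty$.
\begin{enumerate}
\item There is a field $\mu$ with $\Phi(\mu)=g$ and $\|\mu\|_p=\rho_p(g)$.
\item There is exactly one balanced field $\mu_g$ with $\Phi(\mu_g)=g$ and $\|\mu_g\|_1=\rho_1(g)$.
\item We have $\rho_p(g)=\lim_m\|g_m\|_p^{1/m}$.
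\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that some level $g_m$ with $m\ge1$ is nonzero, and we rescale whenever we apply Lemma~\ref{lem:rigid}.

Let $p<\infty$, and let $\mu$ be the complex field of Proposition~\ref{prop:complex}. Its conjugate $\bar\mu$ has signature $\bar g=g$ and the same variation measure. Lemma~\ref{lem:rigid} gives $\mu=\bar\mu$, which proves (1) for finite $p$. Since $\rho_1(g)\le\rho_p(g)$ for every $p$, this also gives the existence in (2). The uniqueness in (2) is Lemma~\ref{lem:rigid}.

Let $p=\infty$. For each integer $q\ge2$, we have found a real density $f_q$ with signature $g$ and $\|f_q\|_q\le\rho_\infty(g)$. A subsequence converges weakly in $L^2$ to a density $f$. By lower semicontinuity, $\|f\|_q\le\rho_\infty(g)$ for every finite $q$, and hence for $q=\infty$. Lemma~\ref{lem:continuity} gives $\Phi(f)=g$, and Lemma~\ref{lem:basic}(1) gives equality of the norms.

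For (3), we follow the argument of~\cite{BG}. The levels $m\ge1$ with $g_m\ne0$ form an additive semigroup, by Lemma~\ref{lem:basic}(2). Let $k$ be their greatest common divisor, and let $\zeta=\exp(2\pi i/k)$. Then $\zeta\mu_g$ has signature $g$, so $\zeta\mu_g=\mu_g$ by Lemma~\ref{lem:rigid}. Thus $k=1$, and $g_m\ne0$ for all large $m$. The limit now exists by Fekete's lemma.
\end{proof}

We call $\mu_g$ the \emph{reduced field} of $g$. Part (1) shows that the growth rate of a real character depends only on the norm on $E$, and not on the tensor norms chosen in Section~\ref{ssec:norms}. The next corollary shows that minimizing mass inverts the signature.

\begin{corollary}\label{cor:stable}
Let $\mu_r$ be fields with $\Phi(\mu_r)\to g$ and $\|\mu_r\|_1\to\rho_1(g)<\infty$. Then the balanced forms of the $\mu_r$ converge weakly to $\mu_g$.
\end{corollary}
\begin{proof}
The balanced forms have bounded mass. Let $\mu$ be a weak limit point. It has signature $g$ by Lemma~\ref{lem:continuity}, so $\|\mu\|_1\ge\rho_1(g)$. By lower semicontinuity, the marginals of $|\mu|$ are at most $\rho_1(g)\Leb$. Hence $\mu$ is balanced and has mass $\rho_1(g)$, so $\mu=\mu_g$.
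\end{proof}

\begin{remark}
With Euclidean norms, $\|g_m\|_2$ is $(m!)^{d/2}$ times the Hilbert norm used in~\cite{GLNO}. Thus a real character is the signature of a density with $L^2$ norm at most $L$ if and only if the Hilbert norm of its $m$-th level is at most $L^m/(m!)^{d/2}$ for every $m$.
\end{remark}

\section{Realization by Lipschitz Maps}\label{sec:maps}

Throughout this section $n\ge d\ge2$, and $E=\Lambda^dV$ carries the mass norm. We first approximate fields by Jacobians with no asymptotic loss in norm. We then correct finitely many levels of the signature exactly.

\subsection{Building Blocks}
Let $\xi=v_1\wedge\dots\wedge v_d$ be a simple vector. Given Lipschitz functions $\psi,u,y:Q\to\R$, define the map
\begin{equation}\label{eq:sheet}
\bx[\xi;\psi,u,y](\bs)\coloneqq\psi(\bs)\big(u(\bs)v_1+s_3v_3+\dots+s_dv_d\big)+y(\bs)v_2.
\end{equation}
On an open set where $\psi=1$, its Jacobian is $(\partial_1u\,\partial_2y-\partial_2u\,\partial_1y)\,\xi$. On an open set where $y$ is constant, the map takes values in an affine $(d-1)$-plane, so its Jacobian vanishes. If in addition $\psi=0$ there, then the map is constant. We will add several maps, arranged so that near almost every point at most one of them is nonconstant. The Jacobian of such a sum is the sum of the Jacobians.

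\begin{lemma}\label{lem:concat}
For Lipschitz maps $\bx,\by$ and $0<a<b<1$, there is a Lipschitz map $\bz$ with $\Phi(\bz)=\Phi(\bx)\star\Phi(\by)$ and
\[
\|J[\bz]\|_p\le a^{-d}\|J[\bx]\|_p+(1-b)^{-d}\|J[\by]\|_p\qquad\text{for all }p.
\]
\end{lemma}
\begin{proof}
Let $c=(a+b)/2$, and let $\tau(\bs)$ be the number $(\max_js_j-a)/(c-a)$ truncated to $[0,1]$. Define $r:Q\to Q$ by
\[
r_j(\bs)\coloneqq(1-\tau(\bs))\min(s_j/a,1)+\tau(\bs).
\]
On $[0,a]^d$ we have $r(\bs)=\bs/a$. On $\{s_j>a\}$ we have $r_j=1$, so the image of this set under $\bx\circ r$ has zero $d$-dimensional measure, and $J[\bx\circ r]=0$ almost everywhere on it by the area formula for Lipschitz maps. Outside $[0,c]^d$, the map $r$ is constant.

The same construction at the opposite corner gives a map $r'$ which rescales $[b,1]^d$ onto $Q$ and is constant outside $[c,1]^d$. Put $\bz=\bx\circ r+\by\circ r'$. Its Jacobian consists of rescaled copies of $J[\bx]$ on $[0,a]^d$ and of $J[\by]$ on $[b,1]^d$, and it vanishes elsewhere. Both claims follow.
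\end{proof}

\subsection{Approximation of Fields}

\begin{proposition}\label{prop:density}
Let $\mu$ be a field with $\|\mu\|_p<\infty$. There are Lipschitz maps $\bx_r$ with $\Phi(\bx_r)\to\Phi(\mu)$ and $\limsup_r\|J[\bx_r]\|_p\le\|\mu\|_p$.
\end{proposition}
\begin{proof}
Average $\mu$ over the cells of finer and finer grids. This does not increase $\|\mu\|_p$, and the averages converge weakly to $\mu$. They satisfy~\eqref{eq:diffuse}, because the marginals of the averages of $|\mu|$ have distribution functions which are linear interpolants of fixed continuous functions. By Lemma~\ref{lem:continuity} and a diagonal argument, we may assume that $\mu$ has a density $f$ with finitely many values.

By the definition of the mass norm, $f=\sum_{c=1}^qh_c\xi_c$, where the $\xi_c$ are simple unit vectors, $h_c\ge0$ and $\sum_ch_c=\|f\|$ pointwise. Mollify each $h_c$ and add a small positive constant. This changes $f$ by an arbitrarily small amount in $L^1$, and increases $\|\sum_ch_c\|_p$ by an arbitrarily small amount. It therefore suffices to prove the following statement. If the $h_c$ are smooth and positive, $h\coloneqq\sum_ch_c$ and $0<\eta<1$, then there are Lipschitz maps $\bx_r$ with
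\begin{equation}\label{eq:laminate}
J[\bx_r]\to\sum_ch_c\xi_c\ \text{ weakly},\qquad\|J[\bx_r]\|\le\frac{h}{1-\eta}+O(1/r)\ \text{ almost everywhere}.
\end{equation}

Put $\lambda_c=h_c/h$, and let $\{\cdot\}$ denote the fractional part. Define
\[
\theta_c(\bs)\coloneqq\frac{\{rs_2\}-\lambda_1(\bs)-\dots-\lambda_{c-1}(\bs)}{\lambda_c(\bs)}.
\]
The regions $\{0<\theta_c<1\}$ are pairwise disjoint. Let $\psi:\R\to[0,1]$ be a Lipschitz function which vanishes outside $(0,1)$ and equals $1$ on $[\eta/2,1-\eta/2]$. Let $\tau(\theta)$ be the number $(\theta-\eta/2)/(1-\eta)$ truncated to $[0,1]$. Set
\[
\psi_c\coloneqq\psi(\theta_c),\qquad y_c\coloneqq\frac{\lfloor rs_2\rfloor+\tau(\theta_c)}{r},\qquad u_c(\bs)\coloneqq\int_0^{s_1}h_c(t,s_2,\dots,s_d)\,dt.
\]
When $rs_2$ crosses an integer, $\theta_c$ jumps from a value at least $1$ to a value at most $0$. Thus $\psi_c$ and $y_c$ are continuous there, and they are Lipschitz on $Q$. Let $\bx_r\coloneqq\sum_c\bx[\xi_c;\psi_c,u_c,y_c]$.

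For large $r$ we have $\partial_2\theta_c>0$ away from the jumps, so the level sets of $\theta_c$ are null. On the set $A_c\coloneqq\{\eta/2<\theta_c<1-\eta/2\}$, we have $\partial_1y_c=O(1/r)$ and $\partial_2y_c=1/((1-\eta)\lambda_c)+O(1/r)$. By the remarks after~\eqref{eq:sheet},
\[
J[\bx_r]=\frac{h}{1-\eta}\sum_c\one_{A_c}\xi_c+O(1/r)\qquad\text{almost everywhere}.
\]
The set $A_c$ is defined by asking $\{rs_2\}$ to lie in a continuously varying interval of length $(1-\eta)\lambda_c$. Hence $\one_{A_c}\to(1-\eta)\lambda_c$ weakly, and~\eqref{eq:laminate} follows.
\end{proof}

\subsection{The Chen--Chow Theorem}
Let $\Prim_m$ be the space of real families $(P^\pi)_{\pi\in\Sigma_m^d}$ which satisfy {\bf (S1)}, and for which the sum on the right side of {\bf (S2)} vanishes whenever $k,l\ge1$ and $k+l=m$. If two real characters agree below level $m$, then their difference at level $m$ lies in $\Prim_m$.

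We use two classical facts. The first is the Poincar\'e--Birkhoff--Witt theorem, which says that the symmetrized product
\[
\lambda_1\odot\dots\odot\lambda_r\coloneqq\frac1{r!}\sum_{\sigma\in\Sigma_r}\lambda_{\sigma(1)}\cdots\lambda_{\sigma(r)}
\]
gives a linear isomorphism from the symmetric algebra of a free Lie algebra to the free associative algebra~\cite{Reu}. The second is Chow's theorem for the free nilpotent group. It says that, up to any finite level, the exponential of a real Lie polynomial in $m$ letters is the signature of a path in $\R^m$ made of finitely many segments parallel to the axes~\cite[Chapter 2]{Mont}.

\begin{lemma}\label{lem:primitive}
Let $m\ge1$. There is a constant $C$ such that for every $P\in\Prim_m$, some Lipschitz map $\by$ satisfies
\[
\Phi_k(\by)=0\quad(0<k<m),\qquad\Phi_m(\by)=P,\qquad\|J[\by]\|_\infty\le C\|P\|_1^{1/m}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a spanning set.} For a set $I$ of labels, let $W(I)$ be the real span of the words which use each label of $I$ exactly once, and let $\Lie(I)\subset W(I)$ be the subspace of Lie polynomials. The Poincar\'e--Birkhoff--Witt theorem gives a decomposition $W(I)=\bigoplus_\fp W_\fp$ over the set partitions $\fp$ of $I$, where the symmetrized product identifies $W_\fp$ with $\bigotimes_{B\in\fp}\Lie(B)$.

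Let $\Delta_I:W([m])\to W(I)\otimes W(I^c)$ restrict a word to $I$ and to its complement. This is a component of the coproduct for which the letters, and hence all Lie polynomials, are primitive. Consequently, if $\lambda_B\in\Lie(B)$ for $B\in\fp$, then
\[
\Delta_I\Big(\bigodot_{B\in\fp}\lambda_B\Big)=\Big(\bigodot_{B\subset I}\lambda_B\Big)\otimes\Big(\bigodot_{B\subset I^c}\lambda_B\Big)
\]
when $I$ is a union of blocks of $\fp$, and the left side is zero otherwise. It follows that $\Delta_I^{\otimes d}$ vanishes on $W_{\fp_1}\otimes\dots\otimes W_{\fp_d}$ unless $I$ is a union of blocks of every $\fp_j$, and that it is injective on the direct sum of the remaining summands.

Call $(\fp_1,\dots,\fp_d)$ \emph{connected} if no proper nonempty subset of $[m]$ is a union of blocks of every $\fp_j$. We view $P\in\Prim_m$ as the element $\sum_\pi\pi_1\otimes\dots\otimes\pi_d\otimes P^\pi$ of $W([m])^{\otimes d}\otimes E^{\otimes m}$. It is invariant under $\Sigma_m$, and it is killed by $\Delta_I^{\otimes d}\otimes\id$ for every proper nonempty $I$. Hence it lies in the sum of the connected summands. By invariance, it is a linear combination of elements $\sum_{\sigma\in\Sigma_m}\sigma\Gamma$, where
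\[
\Gamma=\Big(\bigodot_{B\in\fp_1}\lambda_{1,B}\Big)\otimes\dots\otimes\Big(\bigodot_{B\in\fp_d}\lambda_{d,B}\Big)\otimes\xi_1\otimes\dots\otimes\xi_m,
\]
the tuple of partitions is connected, $\lambda_{j,B}\in\Lie(B)$, and the $\xi_i$ are simple. These elements lie in $\Prim_m$, so we can choose a basis of $\Prim_m$ among them.

\medskip\noindent\emph{Step 2: a field for each basis element.} By Chow's theorem, there is a path $\gamma^j:[0,1]\to\R^m$, made of segments parallel to the axes, whose signature agrees up to level $m$ with $G_j\coloneqq\exp(\sum_{B\in\fp_j}\lambda_{j,B})$. Define
\begin{equation}\label{eq:productfield}
f(\bs)\coloneqq\sum_{i=1}^m\dot\gamma_i^1(s_1)\cdots\dot\gamma_i^d(s_d)\,\xi_i.
\end{equation}
Since $D_\pi$ is a product of simplices, for $k\le m$ we have
\[
\Phi_k^\pi(f)=\sum_{\iota:[k]\to[m]}\ \prod_{j=1}^d\langle G_j,\iota(\pi_j)\rangle\ \xi_{\iota(1)}\otimes\dots\otimes\xi_{\iota(k)},
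\]
where $\iota(\pi_j)$ is the word obtained by applying $\iota$ to each letter of $\pi_j$. The set of letters of any word which occurs in $G_j$ is a union of blocks of $\fp_j$. By connectedness, a nonzero term with $k\ge1$ must therefore have $\iota$ surjective. Thus $\Phi_k(f)=0$ for $0<k<m$. At level $m$ only bijections contribute, and the part of $G_j$ in $W([m])$ is $\bigodot_{B\in\fp_j}\lambda_{j,B}$. Hence $\Phi_m(f)=\sum_\sigma\sigma\Gamma$.

\medskip\noindent\emph{Step 3: the field is a Jacobian.} Parametrize $\gamma^2$ so that it traverses its segments at constant speed during pairwise disjoint closed intervals $I_c$, and is stationary otherwise. Parametrize the other paths smoothly, by slowing down at the corners. Then $f=\sum_c\one_{I_c}(s_2)h_c(\bs)\xi_{i(c)}$, where the $h_c$ are smooth and $i(c)$ is the direction of the $c$-th segment of $\gamma^2$. Choose cutoff functions $\psi_c(s_2)$ with disjoint supports which equal $1$ on $I_c$. Let $y_c(\bs)=\Leb(I_c\cap[0,s_2])$, and let $u_c$ be a smooth primitive of $h_c$ in $s_1$. The map $\sum_c\bx[\xi_{i(c)};\psi_c,u_c,y_c]$ then has Jacobian $f$.

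\medskip\noindent\emph{Step 4: linear combinations.} Given $t\in\R$, multiply every $\xi_i$ by $|t|^{1/m}$, and multiply $\xi_1$ by the sign of $t$. This realizes $t$ times a basis element by a map whose Jacobian is $O(|t|^{1/m})$. We combine these maps using Lemma~\ref{lem:concat} with fixed $a$ and $b$. Their levels $1,\dots,m-1$ vanish, so their levels $m$ add.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $g$ be a real character truncated at level $N$. We start from a constant map and argue by induction on $m\le N$. Suppose that $\Phi(\bx)$ agrees with $g$ below level $m$. Then $P=g_m-\Phi_m(\bx)$ lies in $\Prim_m$, and we let $\by$ be the map given by Lemma~\ref{lem:primitive}. The series $\Phi(\bx)\star\Phi(\by)$ agrees with $g$ up to level $m$, and it is the signature of a Lipschitz map by Lemma~\ref{lem:concat}.
\end{proof}

\begin{corollary}\label{cor:grid}
Let $E$ be any finite-dimensional real vector space, and let $N\ge1$. There is an integer $K$ with the following property. Every real (respectively complex) character truncated at level $N$ is the truncated signature of a real (respectively complex) density which is constant on the cells of the grid of mesh $1/K$.
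\end{corollary}
\begin{proof}
Repeat the two proofs above with fields in place of maps, omitting Step 3. Allow the $\xi_i$ to be arbitrary vectors, absorb real or complex coefficients into $\xi_1$, and parametrize every $\gamma^j$ piecewise linearly. The resulting density is a diagonal concatenation of one field~\eqref{eq:productfield} for each element of fixed bases of $\Prim_1,\dots,\Prim_N$. It is therefore constant on the cells of a product partition which does not depend on the character. We subdivide so that there are $K$ intervals in every direction. A piecewise linear reparametrization of each coordinate then makes the intervals equal, without changing the signature.
\end{proof}

For $d=2$, these densities are the mixed derivatives of piecewise bilinear membranes. Thus piecewise bilinear membranes of a fixed order fill the whole variety of truncated characters, and hence each of its projections to a single level. This gives the algebraic Chen--Chow theorem conjectured in~\cite{ARS}.

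\subsection{The Range Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:fields}(1) shows that (i) implies (ii). To pass from (iii) to (iv), multiply $\bx$ by $(L/(L+\varepsilon))^{1/d}$, and let $N\to\infty$ and $\varepsilon\to0$. By Lemma~\ref{lem:basic}(1), every signature in (iv) satisfies (i), and the conditions in (i) are preserved under limits. Thus (iv) implies (i).

Assume (ii). We prove by induction on $N$ that there are Lipschitz maps $\bx_r$ such that
\[
\Phi_m(\bx_r)=g_m\quad(m\le N),\qquad\Phi(\bx_r)\to g,\qquad\limsup_r\|J[\bx_r]\|_p\le L.
\]
This will give (iii). The case $N=0$ is Proposition~\ref{prop:density}. Given such maps, the elements $P_r=g_{N+1}-\Phi_{N+1}(\bx_r)$ lie in $\Prim_{N+1}$ and tend to zero. Lemma~\ref{lem:primitive} realizes them by maps $\by_r$ with $\|J[\by_r]\|_\infty\to0$. In particular, every positive level of $\Phi(\by_r)$ tends to zero.

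Choose $\delta_r\in(0,1/2)$ tending to zero so slowly that $\delta_r^{-d}\|J[\by_r]\|_\infty\to0$. Apply Lemma~\ref{lem:concat} to $\bx_r$ and $\by_r$, with $a=1-2\delta_r$ and $b=1-\delta_r$. The resulting maps have all three properties with $N+1$ in place of $N$.
\end{proof}

\section{The Area Formula}\label{sec:area}

By Theorem~\ref{thm:fields}, the growth rate of a signature is the least mass of a field with that signature. This can be smaller than the area of a given map, since folds may cancel. Here we give a simple condition under which no cancellation occurs.

\begin{theorem}\label{thm:area}
Let $f:Q\to E$ be continuous, and suppose that $f$ does not vanish identically on any slice $\{s_j=c\}$ with $j\in[d]$ and $c\in[0,1]$. Then
\[
\lim_{m\to\infty}\|\Phi_m(f)\|_1^{1/m}=\int_Q\|f(\bs)\|\,d\bs,
\]
and the balanced form of $f$ is the reduced field of $\Phi(f)$.
\end{theorem}
\begin{proof}
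Let $\mu=f\,d\bs$, and rescale so that $\|\mu\|_1=1$. By Theorem~\ref{thm:fields}, it suffices to show that $\|\nu\|_1\ge1$ for every field $\nu$ with $\Phi(\nu)=\Phi(\mu)$.

The slices through the points of a configuration $\bt\in Q^m$ without ties cut $Q$ into boxes $B_z(\bt)$. They are indexed by $z\in\{0,\dots,m\}^d$, where $z_j$ counts the points which lie below the box in direction $j$. Put $X_\mu(\bt)\coloneqq(\mu(B_z(\bt)))_z$, and define $X_\nu$ in the same way. As in~\eqref{eq:transfer}, we have
\begin{equation}\label{eq:cells}
\int_{D_\pi}q(X_\mu)\,d\mu^{\otimes m}=\int_{D_\pi}q(X_\nu)\,d\nu^{\otimes m}
\end{equation}
for every polynomial map $q$ with values in $(E^{\otimes m})^*$. The functions $X_\mu$ and $X_\nu$ are real and bounded, so~\eqref{eq:cells} extends to all continuous $q$ by the Weierstrass theorem. We will choose $q$ so that the integrand on the left is nonnegative.

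The hypothesis implies that the distribution functions $H_j$ of the marginals of $|\mu|$ are homeomorphisms of $[0,1]$. By compactness, it also gives $\beta>0$ such that every slice contains a point where $\|f\|>2\beta$. Fix an inner product on $E$. By uniform continuity, every sufficiently small $\delta>0$ has the following property. If $|H_j(s_j)-H_j(s_j')|\le\delta$ for all $j$, then
\begin{equation}\label{eq:close}
\|f(\bs)-f(\bs')\|<\beta,\qquad\text{and}\qquad\langle f(\bs),f(\bs')\rangle>0\ \text{ whenever }\ \|f(\bs')\|\ge\beta.
\end{equation}
Fix such a $\delta$. For $X=(X_z)_z$, put $S(X)\coloneqq\sum_z\|X_z\|$.

The relatively open set $\{\|f\|>2\beta\}$ meets every slice, so it contains configurations without ties whose boxes are arbitrarily small. Since $f$ is continuous, one of these configurations $\bt^*$ satisfies $S(X_\mu(\bt^*))>1-\delta$. Let $m$ be its number of points and let $\pi$ be its order type.

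We estimate the position of the $i$-th point from $X$ alone. Define $e_i(X)\in Q$ by
\[
H_j\big(e_{i,j}(X)\big)=\min\Big\{1,\sum_{z\,:\,z_j<\pi_j^{-1}(i)}\|X_z\|\Big\}.
\]
Suppose that $\bt\in D_\pi$ and $S(X_\mu(\bt))>1-\delta$. The nonnegative numbers $|\mu|(B_z(\bt))-\|\mu(B_z(\bt))\|$ then have sum less than $\delta$. Therefore
\begin{equation}\label{eq:estimate}
\big|H_j(t_{i,j})-H_j\big(e_{i,j}(X_\mu(\bt))\big)\big|\le\delta\qquad\text{for all }i,j.
\end{equation}

Now define the continuous map
\[
q(X)\coloneqq\big(S(X)-1+\delta\big)_+\ \bigotimes_{i=1}^m\big(\|f(e_i(X))\|-\beta\big)_+\,\big\langle f(e_i(X)),\,\cdot\,\big\rangle.
\]
By~\eqref{eq:close} and~\eqref{eq:estimate}, the value of $q(X_\mu(\bt))$ on $f(\bt_1)\otimes\dots\otimes f(\bt_m)$ is nonnegative for all $\bt\in D_\pi$, and positive for $\bt=\bt^*$. It is continuous on $D_\pi$, so the left side of~\eqref{eq:cells} is positive. Hence $q(X_\nu(\bt))\ne0$ for some $\bt$, which gives
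\[
\|\nu\|_1\ge S(X_\nu(\bt))>1-\delta.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

Taking $f=J[\bx]$ completes the proof of Theorem~\ref{thm:C}. The area formula holds with the Euclidean tensor norms as well as with the projective ones.

\section{The Moment Problem for Random Maps}\label{sec:moments}

This section proves Theorem~\ref{thm:D}. Let $\mathcal A$ be the space of finite sums of real tests, where tests which differ by a relabelling are identified. The shuffle product makes $\mathcal A$ a commutative algebra, and we now write it by juxtaposition. Real series satisfying {\bf (S1)} are the linear functionals on $\mathcal A$, and real characters are the unital homomorphisms $\mathcal A\to\R$.

\subsection{Existence}
By Theorem~\ref{thm:fields}, the set $K_{p,L}$ of signatures of fields with $\|\mu\|_p\le L$ is the set of real characters with $\rho_p\le L$. In particular, it is compact. The standard spectral argument for moment problems~\cite{Schm} now applies.

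\begin{theorem}\label{thm:hausdorff}
A real series $\Psi$ is the mean of a probability measure on $K_{p,L}$ if and only if it satisfies {\bf (S1)}, $\Psi_0=1$, $\Psi(b^2)\ge0$ for all $b\in\mathcal A$, and $\|\Psi_m\|_p\le L^m$ for all $m\ge1$.
\end{theorem}
\begin{proof}
The conditions hold on $K_{p,L}$ and are preserved by averaging. Conversely, suppose that they hold. Let $\ell$ be a real test of level $k\ge1$, and put $C=L^k\|\ell\|_{L^{p'}}$. The growth condition gives $|\Psi(\ell^j)|\le C^j$ for all $j$.

Let $b\in\mathcal A$. Repeated use of the Cauchy--Schwarz inequality shows that, for every power of two $j\ge2$,
\[
\Psi(\ell^2b^2)\le\Psi(\ell^{2j}b^2)^{1/j}\,\Psi(b^2)^{1-1/j}\le C^2\,\Psi(b^4)^{1/(2j)}\,\Psi(b^2)^{1-1/j}.
\]
Letting $j\to\infty$ gives $\Psi(\ell^2b^2)\le C^2\Psi(b^2)$. Thus multiplication by $\ell$ is a self-adjoint operator of norm at most $C$ on the complex Hilbert space associated with the form $(b,b')\mapsto\Psi(bb')$.

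These operators generate a commutative unital $C^*$-algebra. The state defined by the vector $1$ is a probability measure on its spectrum. Each point of the spectrum gives a real character $g$ with $|g(\ell)|\le L^k\|\ell\|_{L^{p'}}$ for all real tests, so that $g\in K_{p,L}$. The resulting measure on $K_{p,L}$ has mean $\Psi$.
\end{proof}

\subsection{Uniqueness}
Even when the area has an exponential moment, a signature coordinate of high level need not have one, so the classical criterion does not apply to the coordinates. We apply it instead after each single integration.

\begin{theorem}\label{thm:determinacy}
Let $\mu$ be a random field with $\E\,e^{\lambda\|\mu\|_1}<\infty$ for some $\lambda>0$. Let $g$ be any random real character with integrable coordinates. If $\E\,g=\E\,\Phi(\mu)$, then $g$ and $\Phi(\mu)$ have the same law.
\end{theorem}
\begin{proof}
Let $(\Omega,\PP)$ be the probability space of $\mu$, and put $A=\|\mu\|_1$. For $k\ge0$, let $\PP_k$ be the finite measure $\PP(d\omega)\,|\mu_\omega|^{\otimes k}(d\bt)$ on $\Omega\times Q^k$. Let $\cF_k\coloneqq\bigcap_{q<\infty}L^q(\PP_k)$, with the topology given by all the $L^q$ norms. By H\"older's inequality, multiplication in $\cF_k$ is continuous.

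Let $\cR_k\subset\cF_k$ be the real span of the functions
\[
(\omega,\bt)\longmapsto\int_{Q^l}F(\bt,\bt')\,d\mu_\omega^{\otimes l}(\bt'),\qquad l\ge0,
\]
where $F$ takes values in $(E^{\otimes l})^*$ and depends only on the order type of $(\bt,\bt')$. By Fubini's theorem $\cR_k$ is a unital algebra, and so is its closure $\overline{\cR}_k$. Note that $\cR_0$ consists of the random variables $\Phi(\mu)(b)$ with $b\in\mathcal A$. We record two closure properties.

First, for $\alpha\in E^*$, let $I_\alpha$ be integration of the last point against $\alpha\circ\mu_\omega$. It maps $\cR_{k+1}$ into $\cR_k$. It is continuous from $\cF_{k+1}$ to $\cF_k$, since
\[
\int|I_\alpha u|^q\,d\PP_k\le\|\alpha\|^q\int A^{q-1}|u|^q\,d\PP_{k+1}\le C\,\|u\|_{L^{2q}(\PP_{k+1})}^q.
\]
Hence it maps $\overline{\cR}_{k+1}$ into $\overline{\cR}_k$. If $u$ is bounded, then $|I_\alpha u|$ is at most a constant multiple of $A$.

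Second, suppose that $u\in\overline{\cR}_k$ satisfies $|u|\le C(1+A)$, and that $\varphi:\R\to\R$ is bounded and continuous. Then $\varphi(u)\in\overline{\cR}_k$. Indeed, the distribution of $u$ under $\PP_k$ has an exponential moment. Polynomials are dense in $L^q$ of such a measure for every $q<\infty$, because a function which annihilates them has a Fourier transform that is analytic in a strip and vanishes to infinite order at the origin.

Every random variable $\Phi(\mu)(b)$ is a linear combination of expressions $I_{\alpha_1}\cdots I_{\alpha_m}\one_{D_\pi}$. In each expression, truncate the result to $[-T,T]$ after every integration. By the two closure properties, this gives a bounded element $Z_T$ of $\overline{\cR}_0$. For each $\omega$, no truncation takes place once $T$ is large in terms of $A(\omega)$. Thus $Z_T\to\Phi(\mu)(b)$ almost surely. The second closure property and dominated convergence now give
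\begin{equation}\label{eq:dense}
\varphi\big(\Phi(\mu)(b)\big)\in\overline{\cR}_0\qquad\text{for all bounded continuous }\varphi.
\end{equation}

We finish with a classical argument; compare~\cite{Fug}. Fix $b\in\mathcal A$ and $z\in\C\setminus\R$. By~\eqref{eq:dense}, there are $b_r\in\mathcal A\otimes\C$ such that $\Phi(\mu)(b_r)\to(\Phi(\mu)(b)-z)^{-1}$ in $L^4$. By H\"older's inequality,
\[
\E\,\big|(\Phi(\mu)(b)-z)\,\Phi(\mu)(b_r)-1\big|^2\longrightarrow0.
\]
By the shuffle identity, this expectation is a linear functional of $\E\,\Phi(\mu)$. The same convergence therefore holds with $g$ in place of $\Phi(\mu)$. Since $|g(b)-z|\ge|\operatorname{Im}z|$, it follows that $g(b_r)\to(g(b)-z)^{-1}$ in $L^2$. Taking expectations gives
\[
\E\,(g(b)-z)^{-1}=\E\,(\Phi(\mu)(b)-z)^{-1}.
\]
Thus $g(b)$ and $\Phi(\mu)(b)$ have the same Stieltjes transform, and hence the same law. The theorem follows from the Cram\'er--Wold theorem.
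\end{proof}

\begin{example}
Let $\bx$ be a Gaussian random element of $C^1([0,1]^2,V)$. Its area is bounded by a constant multiple of $\|\bx\|_{C^1}^2$, and so it has an exponential moment by Fernique's theorem. The expected signature of $\bx$ therefore determines the law of $\Phi(\bx)$.
\end{example}

\begin{remark}
The hypothesis of Theorem~\ref{thm:determinacy} cannot be weakened to $\E\exp(\|\mu\|_1^\beta)<\infty$ with $\beta<1$. There are real random variables $\zeta$ and $\zeta'$ with this integrability which have equal moments and different laws~\cite{Schm}. If $\mu_0$ is a fixed field with $\mu_0(Q)\ne0$, then $\zeta\mu_0$ and $\zeta'\mu_0$ have the same expected signature, but their first levels have different laws.
\end{remark}

\section{Conclusions and Future Work}

For every real character $g$ and every $1\le p\le\infty$, Theorem~\ref{thm:A} gives
\[
\sup_{m\ge1}\|g_m\|_p^{1/m}
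=\inf_{\Phi(\mu)=g}\|\mu\|_p
=\lim_{N\to\infty}\ \inf_{\substack{\Phi_m(\bx)=g_m\\ m\le N}}\|J[\bx]\|_p.
\]
The middle infimum is attained whenever it is finite, and each infimum on the right is finite by Theorem~\ref{thm:B}. Together with Theorems~\ref{thm:C} and~\ref{thm:D}, this provides counterparts of {\bf (IM1)}--{\bf (IM4)} in every dimension. We close with three questions which our arguments do not answer.
\begin{itemize}
\item We have described the image of the Lipschitz maps exactly at each finite level, and up to closure at infinite level. Which infinite series are the signature of a single Lipschitz map? This is tied to the problem of recognizing Jacobians among all fields.
\item The field in Section~\ref{sec:existence} is obtained by compactness. How quickly does the least area at level $N$ approach $\rho_1(g)$, and what is the rate in Corollary~\ref{cor:stable}?
\item Characters with infinite growth rate are natural candidates for signatures of rough maps. The operators of Section~\ref{sec:existence} are no longer bounded in that setting. Do weaker growth conditions correspond to distributions of negative regularity on the cube?
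\end{itemize}

\end{document}
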